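\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\DivG}{\operatorname{div}_\Gamma}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Acoustic boundary conditions: a short proof]
{A short proof of well-posedness for the wave equation with acoustic boundary conditions on non-locally reacting surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
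We give a short proof of the theorem of Mugnolo and Vitillaro on the well-posedness of the wave equation coupled with a membrane on the boundary. Its full generality is kept: the boundary is uniformly $C^1$ and possibly non-compact, the coefficients are variable, and uniqueness holds among distributional solutions. We read the weak formulation as an equation $(KU)'=U+KBU$, where $K$ and $B$ are bounded operators and $K$ is injective and skew-adjoint. An integrating factor turns it into a linear ordinary differential equation, from which every assertion of the theorem follows. The same device gives a short proof of their stability theorem in bounded domains.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

\subsection{Presentation of the problem and earlier work}
This note concerns the system
\begin{equation}\label{P}
\begin{cases}
u_{tt}-c^2\Delta u=0 &\text{in $\R\times\Omega$,}\\
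\mu v_{tt}-\DivG(\sigma\nabla_\Gamma v)+\delta v_t+\kappa v+\rho u_t=0 &\text{on $\R\times\Gamma_1$,}\\
\partial_\nu u=v_t &\text{on $\R\times\Gamma_1$,}\\
\partial_\nu u=0 &\text{on $\R\times\Gamma_0$,}\\
(u,v,u_t,v_t)(0)=(u_0,v_0,u_1,v_1).
\end{cases}
\end{equation}
The domain $\Omega\subset\R^N$ has outward normal $\nu$, and its boundary $\Gamma=\Gamma_0\cup\Gamma_1$ is uniformly of class $C^r$, with $r\in\{1,2,\ldots,\infty\}$. The precise hypothesis, called (A0), is in \S~\ref{sec:A0}; it allows $\Gamma$ to be unbounded. The constant $c$ is positive, and the other coefficients are real functions such that
\begin{enumerate}
\item[(A1)] $\mu,\sigma\in W^{r-1,\infty}(\Gamma_1)$, $\essinf\mu>0$ and $\essinf\sigma>0$;
\item[(A2)] $\rho\in W^{r,\infty}(\Gamma_1)$ and $\essinf\rho>0$;
\item[(A3)] $\delta,\kappa\in W^{r-1,\infty}(\Gamma_1)$.
\end{enumerate}
Physically, $u$ is the velocity potential of a fluid, $\Gamma_0$ is a rigid wall, and $v$ is the normal displacement of the membrane $\Gamma_1$.

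For $\sigma=0$ the model is due to Beale and Rosencrans \cite{BR}. Membranes were considered in \cite[\S~6]{Beale} and \cite{FMV}. In the generality above, well-posedness was proved by Mugnolo and Vitillaro \cite{MV}. After developing Sobolev spaces of tensor fields on $\Gamma$, they introduce an unbounded generator, estimate its numerical range, solve its resolvent equation by the Lax--Milgram theorem, and apply the Lumer--Phillips theorem. Further arguments give a meaning to the initial velocities of a distributional solution, and prove uniqueness by means of time-integrated test functions \cite[Chapters~3--4]{MV}.

The shortest alternative known to us is variational. It treats the coupling as a skew-symmetric form in an abstract second order equation; see Showalter \cite{Showalter} for such equations, and Hipp \cite{Hipp} and Hipp and Kov\'acs \cite[\S\S~2.1 and 2.2.4]{HK} for acoustic conditions with constant coefficients in bounded domains. There one obtains strong solutions from a generation theorem, and then finite energy solutions from the theory of Sobolev towers. In smooth bounded domains, Jiao, Li and Zhao \cite{JLZ} argue instead through the dissipativity of the generator and of its adjoint.

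\subsection{Main results I: well-posedness}
All function spaces are complex. We set
\[
V=H^1(\Omega)\times H^1(\Gamma_1),\qquad H=L^2(\Omega)\times L^2(\Gamma_1),\qquad \cH=V\times H,
\]
and write $U=(u,v,u_t,v_t)$ and $U_0=(u_0,v_0,u_1,v_1)$. Our main purpose is a new proof of \cite[Theorem~1.2.1]{MV}, which we now state. Weak solutions are those of Definition~\ref{def:weak} below.

\begin{thm}[\bf Well-posedness]\label{thm:wp}
Let (A0--3) hold.
\begin{enumerate}
\item[i)] For every $U_0\in\cH$, problem \eqref{P} has exactly one weak solution. It satisfies
\begin{equation}\label{reg1}
(u,v)\in C(\R;V)\cap C^1(\R;H)
\end{equation}
and $\|U(t)\|_{\cH}\le Ce^{C|t|}\|U_0\|_{\cH}$, with $C$ independent of $t$ and $U_0$.
\item[ii)] One has $(u,v)\in C^1(\R;V)\cap C^2(\R;H)$ if and only if
\begin{equation}\label{comp}
\begin{gathered}
(u_1,v_1)\in V,\qquad \Delta u_0\in L^2(\Omega),\qquad \DivG(\sigma\nabla_\Gamma v_0)\in L^2(\Gamma_1),\\
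\partial_\nu u_0=v_1\ \text{ on $\Gamma_1$},\qquad \partial_\nu u_0=0\ \text{ on $\Gamma_0$}.
\end{gathered}
\end{equation}
In this case the first four equations in \eqref{P} hold almost everywhere.
\item[iii)] If $\rho\equiv\rho_0$ is constant, then the energy
\[
E(t)=\frac{\rho_0}2\int_\Omega\Big(|\nabla u|^2+\frac{|u_t|^2}{c^2}\Big)
+\frac12\int_{\Gamma_1}\big(\sigma|\nabla_\Gamma v|^2+\kappa|v|^2+\mu|v_t|^2\big)
\]
of any weak solution satisfies $E(t)-E(s)=-\int_s^t\int_{\Gamma_1}\delta|v_t|^2$ for all $s,t\in\R$.
\end{enumerate}
\end{thm}

\begin{rem}
The statement in the arXiv version of \cite{MV} has $\partial_\nu u_0\in L^2(\Gamma_1)$ in place of $\partial_\nu u_0=v_1$. This is a misprint. The equality is part of the domain of the generator used there, and it appears in the restatement \cite[Theorem~1.1]{Vit}. By ii) it cannot be omitted: consider $U_0=(0,0,0,v_1)$ with $0\ne v_1\in H^1(\Gamma_1)$.
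\end{rem}

The proof rests on keeping the coupling terms under the time derivative. The weak formulation of \eqref{P} then reads
\begin{equation}\label{abs}
(KU)'=U+KBU,
\end{equation}
where $K$ and $B$ are \emph{bounded} operators on $\cH$, and $K$ is injective and skew-adjoint. An integrating factor, supplied by the spectral theorem for $K$, makes \eqref{abs} equivalent to a linear ordinary differential equation. The equivalence holds for all locally integrable $U$, so it gives existence, uniqueness, continuity in time and the energy identity together. No resolvent equation is solved, and neither a generation theorem nor a separate uniqueness argument is needed.

Several ingredients are borrowed. The forms $m$, $a$, $b$ of \S~\ref{sec:KB} are those of \cite{Hipp,HK}, with the weight $1/\rho$ of \cite{MV}. The operator $K$ represents the symplectic form of the system in an energy inner product, a classical idea for linear Hamiltonian systems; see Chernoff and Marsden \cite{CM}. The integrating factor is the usual interaction picture, and the equivalence just mentioned is an elementary relative of Ball's theorem on weak and mild solutions \cite{Ball}. Our contribution is to apply these ideas directly to the distributional formulation of \eqref{P}.

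\subsection{Main results II: stability}
As a further application we reprove \cite[Theorem~1.3.1]{MV}, which requires in addition that
\begin{enumerate}
\item[(A4)] $\Omega$ is bounded, $r=2$, $\rho\equiv\rho_0$, and $\delta,\kappa\ge0$.
\end{enumerate}
It concerns data in $\cH_1=\{(u,v,w,z)\in\cH:\ \int_\Omega w=c^2\int_{\Gamma_1}v\}$.

\begin{thm}[\bf Stability]\label{thm:stab}
Assume (A0--4), with $\Gamma_1$ connected and $\delta\not\equiv0$. If $U_0\in\cH_1$, then the weak solution of \eqref{P} satisfies, as $t\to\infty$,
\[
\Big(u-\fint_\Omega u,\ v,\ u_t,\ v_t\Big)\to0\quad\text{in $\cH$},\qquad \frac1t\fint_\Omega u\to0 .
\]
\end{thm}

The proof in \cite{MV} uses the Arendt--Batty--Lyubich--V\~u theorem, an $L^p$ bootstrap for eigenfunctions, and a rigidity theorem for overdetermined problems. Ours needs none of these. It follows the classical scheme in which weak decay is upgraded by compactness (see e.g.\ Benchimol \cite{Ben}), and it obtains unique continuation by the familiar extension by zero. The higher regularity theorem and the Fourier expansions of \cite{MV} are separate results, which we do not treat.

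\subsection{Organization of the paper}
In \S~\ref{sec:prelim} we collect the facts on function spaces that we need. Theorem~\ref{thm:wp} is proved in \S~\ref{sec:wp}, and Theorem~\ref{thm:stab} in \S~\ref{sec:stab}. No result of \cite{MV} is used.

\section{Background and preliminaries}\label{sec:prelim}

\subsection{Assumptions}\label{sec:A0}
The geometric hypothesis is the following.
\begin{enumerate}
\item[(A0)] The set $\Omega\subset\R^N$, $N\ge2$, is open and connected, and $\Gamma=\partial\Omega=\Gamma_0\cup\Gamma_1$ with $\overline{\Gamma_0}\cap\overline{\Gamma_1}=\emptyset\ne\Gamma_1$. There are $\varepsilon_0>0$ and a countable, locally finite open cover $\{\Omega_n\}$ of $\Gamma$, with bounded overlap, such that each ball of radius $\varepsilon_0$ centered on $\Gamma$ lies in some $\Omega_n$. Inside $\Omega_n$, the set $\Omega$ agrees up to a rigid motion with the open epigraph of some $f_n\in C^r(\R^{N-1})$, and $\sup_n\|D^\alpha f_n\|_\infty<\infty$ for each $|\alpha|\le r$.
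\end{enumerate}
In particular $\Gamma_1$ is a $C^r$ hypersurface and a closed subset of $\R^N$.

We quote two textbook facts on domains with uniformly Lipschitz boundary \cite[Theorems~11.35 and 18.40]{Leoni}: the restrictions of functions in $C_c^\infty(\R^N)$ are dense in $H^1(\Omega)$, and the trace operator is bounded from $H^1(\Omega)$ to $L^2(\Gamma)$.

\subsection{Sobolev spaces on $\Gamma_1$ and operators}
The space $H^1(\Gamma_1)$ consists of the functions $v$ which are weakly differentiable in charts and satisfy $v,|\nabla_\Gamma v|\in L^2(\Gamma_1)$. Replacing $L^2$ by $L^\infty$ gives $W^{1,\infty}(\Gamma_1)$. We regard $\nabla_\Gamma v$ as a vector in $\C^N$, and a dot denotes the bilinear product there.

For Theorem~\ref{thm:wp} we use (A1--3) only in their weakest form, the one with $r=1$. By (A2) and the Leibniz and chain rules in charts, multiplication by $\rho$ is an automorphism of $H^1(\Gamma_1)$, and
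\begin{equation}\label{leibniz}
\nabla_\Gamma(\psi/\rho)=\rho^{-1}\nabla_\Gamma\psi-\rho^{-2}\psi\,\nabla_\Gamma\rho .
\end{equation}

\begin{lem}\label{lem:dense}
The space $C^r_c(\Gamma_1)$ is dense in $H^1(\Gamma_1)$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\R^N)$ equal $1$ near the origin, and put $\chi_R=\chi(\cdot/R)$. Since $|\nabla_\Gamma\chi_R|\le\|\nabla\chi\|_\infty/R$, for each $v\in H^1(\Gamma_1)$ we have $\chi_Rv\to v$ in $H^1(\Gamma_1)$ as $R\to\infty$. As $\Gamma_1$ is closed, $\chi_Rv$ has compact support in $\Gamma_1$. A finite $C^r$ partition of unity splits it into pieces compactly supported in single charts, and we mollify each piece in its chart.
\end{proof}

In particular $H^1(\Gamma_1)$ coincides with the space defined by completion in \cite{MV}.

The operators in \eqref{comp} have their usual weak meaning. For $u\in H^1(\Omega)$, $f\in L^2(\Omega)$ and $h\in L^2(\Gamma)$, the two equations $\Delta u=f$, $\partial_\nu u=h$ mean that
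\begin{equation}\label{green1}
\int_\Omega(\nabla u\cdot\nabla\varphi+f\varphi)=\int_\Gamma h\varphi\qquad\text{for all $\varphi\in H^1(\Omega)$.}
\end{equation}
For $v\in H^1(\Gamma_1)$ and $h\in L^2(\Gamma_1)$, the equation $\DivG(\sigma\nabla_\Gamma v)=h$ means that
\begin{equation}\label{green2}
\int_{\Gamma_1}(\sigma\nabla_\Gamma v\cdot\nabla_\Gamma\psi+h\psi)=0\qquad\text{for all $\psi\in H^1(\Gamma_1)$.}
\end{equation}

\section{Well-posedness}\label{sec:wp}

\subsection{Abstract analysis}
Let $X$ be a separable complex Hilbert space and let $K,B\in\cL(X)$. By a \emph{solution} of \eqref{abs} we mean any $U\in L^1_\loc(\R;X)$ which satisfies it in the sense of distributions.

\begin{prop}\label{prop:abs}
Suppose that $K$ is injective and $K^*=-K$.
\begin{enumerate}
\item[i)] Every solution of \eqref{abs} has a continuous representative, and for each $U_0\in X$ there is exactly one solution $U$ with $U(0)=U_0$.
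\item[ii)] One has $\frac d{dt}\|U\|^2=2\Real(BU,U)$ on $\R$. Hence $\|U(t)\|\le e^{\|B\||t|}\|U_0\|$.
\item[iii)] One has $U\in C^1(\R;X)$ if and only if $KW_0=U_0+KBU_0$ for some $W_0\in X$. In this case $U'$ is also a solution.
\end{enumerate}
\end{prop}

\begin{proof}
By the spectral theorem, a bounded self-adjoint operator on $X$ is unitarily equivalent to multiplication by a bounded real function in $L^2$ of a finite measure space \cite[\S~VII.2]{RS}. So we may assume that $X$ is such an $L^2$ space and that $K$ is multiplication by a purely imaginary function $k$. By injectivity, $k\ne0$ almost everywhere.

Let $S(t)$ be multiplication by $e^{t/k}$. These operators form a unitary group commuting with $K$. Since $|e^{t/k}|=1$ and $\partial_t(ke^{t/k})=e^{t/k}$, dominated convergence shows that $S$ is strongly continuous and that $(KS(t)\Phi)'=S(t)\Phi$ for \emph{every} $\Phi\in X$. Therefore the product rule
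\begin{equation}\label{product}
\big(KS(\pm t)Y\big)'=\pm S(\pm t)Y+KS(\pm t)Y'
\end{equation}
holds for $Y\in C^1(\R;X)$, and by density for $Y\in W^{1,1}_\loc(\R;X)$.

Given $U\in L^1_\loc(\R;X)$, put $Z(t)=S(-t)U(t)$. We claim that, in the sense of distributions, \eqref{abs} is equivalent to
\begin{equation}\label{ode}
Z'=S(-t)BS(t)Z .
\end{equation}
If \eqref{ode} holds, then \eqref{product} applies to $Y=Z$ and gives
\[
(KU)'=\big(KS(t)Z\big)'=S(t)Z+KS(t)Z'=U+KBU .
\]
If \eqref{abs} holds, then \eqref{product} applies to $Y=KU$ and gives
\[
(K^2Z)'=\big(KS(-t)KU\big)'=-S(-t)KU+KS(-t)(U+KBU)=K^2S(-t)BU .
\]
After integrating against a scalar test function we may cancel the bounded injective operator $K^2$. This yields \eqref{ode} and proves the claim.

Now \eqref{ode} is a linear ordinary differential equation whose coefficient is strongly continuous and has norm $\|B\|$. Its solutions are of class $C^1$, and Picard iteration gives exactly one on $\R$ for each value of $Z(0)$. This proves i). Moreover $\|U\|=\|Z\|$ and $(Z',Z)=(BU,U)$, which proves ii).

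In iii), if $U$ is of class $C^1$ we take $W_0=U'(0)$. Conversely, given $W_0$, let $W$ be the solution with $W(0)=W_0$, and put $\widetilde U(t)=U_0+\int_0^tW$. Integrating the equation for $W$ we find
\[
(K\widetilde U)'=KW=KW_0+(I+KB)\int_0^tW=(I+KB)\widetilde U .
\]
Hence $U=\widetilde U$ by i), so that $U$ is of class $C^1$ and $U'=W$.
\end{proof}

\subsection{The operators $K$ and $B$}\label{sec:KB}
We write elements of $\cH=V\times H$ as $U=(x,y)$ and $\Phi=(\xi,\eta)$, with $x=(u,v)$, $y=(w,z)$ and $\xi=(\varphi,\psi)$. Set
\begin{align*}
m(x,\xi)&=\frac1{c^2}\int_\Omega u\overline\varphi+\int_{\Gamma_1}\frac\mu\rho\,v\overline\psi,\\
a(x,\xi)&=\int_\Omega\nabla u\cdot\nabla\overline\varphi+\int_{\Gamma_1}\frac\sigma\rho\,\nabla_\Gamma v\cdot\nabla_\Gamma\overline\psi+m(x,\xi),\\
b(x,\xi)&=\int_{\Gamma_1}(u\overline\psi-v\overline\varphi).
\end{align*}
By (A1--2), $m$ and $a$ are inner products on $H$ and $V$, equivalent to the standard ones. We give $\cH$ the inner product $(U,\Phi)=a(x,\xi)+m(y,\eta)$. The form
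\[
\omega(U,\Phi)=m(x,\eta)-m(y,\xi)-b(x,\xi)
\]
is skew-Hermitian, and it is bounded on $\cH$ because the trace is bounded. Hence
\[
(KU,\Phi)=\omega(U,\Phi)
\]
defines $K\in\cL(\cH)$ with $K^*=-K$. This operator is injective. Indeed, if $KU=0$, then taking $\xi=0$ gives $x=0$. So $m(y,\xi)=0$ for all $\xi\in V$, and $y=0$ because $V$ is dense in $H$.

The terms of \eqref{P} which we do not put under a time derivative are collected in
\[
q(U,\xi)=\int_\Omega\nabla u\cdot\nabla\overline\varphi+\int_{\Gamma_1}\Big[\sigma\nabla_\Gamma v\cdot\nabla_\Gamma(\overline\psi/\rho)+(\delta z+\kappa v)\,\overline\psi/\rho\Big].
\]
By \eqref{leibniz} we have $q(U,\xi)=a(x,\xi)-m(FU,\xi)$, where
\[
FU=x+\Big(0,\ \frac1\mu\Big[\frac\sigma\rho\nabla_\Gamma\rho\cdot\nabla_\Gamma v-\delta z-\kappa v\Big]\Big).
\]
By (A1--3), $F$ is bounded from $\cH$ to $H$. We define $B\in\cL(\cH)$ by $BU=(0,FU)$. Then $\omega(BU,\Phi)=-m(FU,\xi)$, and so
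\begin{equation}\label{rhs}
(U+KBU,\Phi)=q(U,\xi)+m(y,\eta).
\end{equation}

\subsection{Weak solutions and proof of the main theorem}
We embed $H$ in the dual $V'$ through the $L^2$ pairing.

\begin{definition}\label{def:weak}
A pair $(u,v)\in L^1_\loc(\R;V)\cap W^{1,1}_\loc(\R;H)$ is a \emph{weak solution} of \eqref{P}$_1$--\eqref{P}$_4$ if
\begin{gather}
\int_\R\Big[\int_\Omega\big(-u_t\varphi_t+c^2\nabla u\cdot\nabla\varphi\big)-c^2\int_{\Gamma_1}v_t\varphi\Big]=0,\label{w1}\\
\int_\R\int_{\Gamma_1}\Big[-(\mu v_t+\rho u)\psi_t+\sigma\nabla_\Gamma v\cdot\nabla_\Gamma\psi+(\delta v_t+\kappa v)\psi\Big]=0\label{w2}
\end{gather}
for all $\varphi\in C_c^\infty(\R\times\R^N)$ and $\psi\in C_c^r(\R\times\Gamma_1)$. It is a \emph{weak solution} of \eqref{P} if, moreover, $(u,v)\in C^1(\R;V')$ and the initial conditions hold in $V'$.
\end{definition}

This is the notion of \cite[\S~4.2]{MV}, except that there the trace of $u$ is also required to belong to $C(\R;H^{-1}(\Gamma_1))$. That property follows from \eqref{reg1}.

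\begin{lem}\label{lem:equiv}
A function $U=(x,y)\in L^1_\loc(\R;\cH)$ solves \eqref{abs} if and only if $y=x'$ and $x=(u,v)$ is a weak solution of \eqref{P}$_1$--\eqref{P}$_4$.
\end{lem}

\begin{proof}
Pair \eqref{abs} with $(0,\eta)$ and with $(\xi,0)$, and use \eqref{rhs}. We see that \eqref{abs} holds exactly when $x'=y$ in $H$ and
\begin{equation}\label{var}
\int_\R\big[q(U,\xi)-m(y,\xi')-b(x,\xi')\big]\,dt=0
\end{equation}
for all $\xi(t)=\theta(t)\xi_0$ with $\theta\in C_c^\infty(\R)$ and $\xi_0\in V$. In that case \eqref{var} holds for every $\xi\in C^1_c(\R;V)$, as one sees by integrating the derivative of $(KU,(\xi,0))$.

Now suppose that $y=x'$. For $\xi=(c^2\overline\varphi,0)$, identity \eqref{var} is \eqref{w1}, after an integration by parts in time in the boundary term. For $\xi=(0,\rho\overline\psi)$ it is \eqref{w2}.

Thus a weak solution satisfies \eqref{var} for $\xi=\theta\xi_0$ with $\xi_0\in C_c^\infty(\R^N)\times\rho\,C^r_c(\Gamma_1)$. These $\xi_0$ are dense in $V$ by \S~\ref{sec:prelim}, so \eqref{abs} follows. Conversely, \eqref{abs} gives \eqref{w1}, and it gives \eqref{w2} for $\psi\in C^1_c(\R;H^1(\Gamma_1))$. Mollification in time extends \eqref{w2} to $C_c(\R;H^1(\Gamma_1))\cap C^1(\R;L^2(\Gamma_1))$, which contains $C^r_c(\R\times\Gamma_1)$.
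\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
i) By Lemma~\ref{lem:equiv} and Proposition~\ref{prop:abs}--i), every weak solution of \eqref{P}$_1$--\eqref{P}$_4$ satisfies \eqref{reg1}. The initial conditions therefore just say that $U(0)=U_0$. Existence, uniqueness and the estimate follow from Proposition~\ref{prop:abs}--i), ii).

ii) Let $U=(x,y)$ and $W=(p,g)$ belong to $\cH$, with $g=(g_1,g_2)$. By \eqref{rhs}, the equation $KW=U+KBU$ says that $p=y$ and
\[
m(g,\xi)+b(y,\xi)+q(U,\xi)=0\qquad\text{for all $\xi\in V$.}
\]
Take $\xi=(\overline\varphi,0)$ and $\xi=(0,\rho\overline\psi)$. By \eqref{green1}--\eqref{green2}, the last condition is equivalent to
\begin{equation}\label{strong}
\begin{gathered}
g_1=c^2\Delta u,\qquad \partial_\nu u=z\ \text{ on $\Gamma_1$},\qquad\partial_\nu u=0\ \text{ on $\Gamma_0$},\\
\mu g_2-\DivG(\sigma\nabla_\Gamma v)+\delta z+\kappa v+\rho w=0 .
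\end{gathered}
\end{equation}
Hence $KW_0=U_0+KBU_0$ has a solution $W_0\in\cH$ exactly when \eqref{comp} holds. By Proposition~\ref{prop:abs}--iii) this is equivalent to $U\in C^1(\R;\cH)$, which is the asserted regularity. In that case \eqref{strong} holds at each time with $g=(u_{tt},v_{tt})$. All its terms are then continuous in $t$ with values in $L^2$, so the equations hold almost everywhere by Fubini's theorem.

iii) When $\rho\equiv\rho_0$ we have
\[
\frac2{\rho_0}E=\|U\|^2-m(x,x)+\frac1{\rho_0}\int_{\Gamma_1}\kappa|v|^2 ,
\]
while Proposition~\ref{prop:abs}--ii) gives
\[
\frac d{dt}\|U\|^2=2\Real m(FU,x')=\frac d{dt}\Big[m(x,x)-\frac1{\rho_0}\int_{\Gamma_1}\kappa|v|^2\Big]-\frac2{\rho_0}\int_{\Gamma_1}\delta|v_t|^2 .
\]
Therefore $E'=-\int_{\Gamma_1}\delta|v_t|^2$.
\end{proof}

\section{Stability when $\Omega$ is bounded}\label{sec:stab}

In this section the hypotheses of Theorem~\ref{thm:stab} are in force.

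\subsection{Reduction modulo constants}
Put $\one=(1,0,0,0)$, $DU=(0,0,0,\delta z/\mu)$ and
\[
[U,\Phi]=\int_\Omega\nabla u\cdot\nabla\overline\varphi+\frac1{\rho_0}\int_{\Gamma_1}\big(\sigma\nabla_\Gamma v\cdot\nabla_\Gamma\overline\psi+\kappa v\overline\psi\big)+m(y,\eta).
\]
By \eqref{rhs}, equation \eqref{abs} takes the form
\begin{equation}\label{damped}
\frac d{dt}\,\omega(U,\Phi)=[U,\Phi]-\omega(DU,\Phi)\qquad\text{for all $\Phi\in\cH$.}
\end{equation}
We have $\omega(U,\one)=\int_{\Gamma_1}v-c^{-2}\int_\Omega w$, so $\cH_1$ is the kernel of $\omega(\cdot,\one)$. It contains $\one$ and the range of $D$. Since $[\,\cdot\,,\one]=0$, the choice $\Phi=\one$ in \eqref{damped} shows that $\cH_1$ is invariant under the flow.

The forms $\omega$ and $[\cdot,\cdot]$ and the operator $D$ pass to the quotient $X=\cH_1/\C\one$. On $\cH_1$ the mean of $v$ is controlled by $\|w\|_{L^2(\Omega)}$. Hence, by the Poincar\'e--Wirtinger inequalities on $\Omega$ and on the compact connected manifold $\Gamma_1$, the form $[\cdot,\cdot]$ is an inner product on $X$ whose norm is equivalent to the quotient norm. We equip $X$ with it, and define a skew-adjoint operator $K_0\in\cL(X)$ by $[K_0U,\Phi]=\omega(U,\Phi)$. For $U_0\in\cH_1$, the class of the solution in $X$ then satisfies
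\begin{equation}\label{reduced}
(K_0U)'=U-K_0DU .
\end{equation}

\begin{lem}\label{lem:eigen}
The operator $K_0$ is compact and injective, and none of its eigenvectors lies in the kernel of $D$.
\end{lem}

\begin{proof}
We have $|\omega(U,\Phi)|\le C(\|x\|_H\|\Phi\|_{\cH}+\|U\|_{\cH}\|\xi\|_H)$, and the embedding $V\subset H$ is compact by Rellich's theorem. Choosing representatives with $\int_\Omega u=0$, we deduce that $U_j\rightharpoonup0$ in $X$ implies $\|K_0U_j\|_X^2=\omega(U_j,K_0U_j)\to0$. So $K_0$ is compact.

Let $K_0U=kU$ in $X$, with $k\in\C$. The functional $\omega(U,\cdot)-k[U,\cdot\,]$ vanishes on $\cH_1$, so it is a multiple of $\omega(\one,\cdot)$. Subtracting that multiple of $\one$ from $U$, we get a representative such that
\begin{equation}\label{lift}
\omega(U,\Phi)=k[U,\Phi]\qquad\text{for all $\Phi\in\cH$.}
\end{equation}
If $k=0$, this says that $KU=0$, so $U=0$. Thus $K_0$ is injective. If $k\ne0$, put $\lambda=1/k$. Then \eqref{lift} says that $y=\lambda x$ and that, for all $(\varphi,\psi)\in V$,
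\begin{gather}
\int_\Omega\big(\nabla u\cdot\nabla\varphi+\lambda^2c^{-2}u\varphi\big)=\lambda\int_{\Gamma_1}v\varphi,\label{e1}\\
\int_{\Gamma_1}\big(\sigma\nabla_\Gamma v\cdot\nabla_\Gamma\psi+(\kappa+\lambda^2\mu)v\psi\big)=-\lambda\rho_0\int_{\Gamma_1}u\psi.\label{e2}
\end{gather}

Suppose also that $DU=0$, so that $\delta v=0$. As $r=2$, the function $\delta$ is continuous. Choose an open ball $O$, centered on $\Gamma_1$ and disjoint from $\Gamma_0$, such that $\delta>0$ on $\Gamma\cap O$. On $\Gamma\cap O$ we have $v=0$, and then $u=0$ by \eqref{e2}. The extension $\tilde u$ of $u$ by zero therefore belongs to $H^1(\Omega\cup O)$. By \eqref{e1} it solves $c^2\Delta\tilde u=\lambda^2\tilde u$ in the connected open set $\Omega\cup O$, so it is real analytic there. Since it vanishes in the nonempty open set $O\setminus\overline\Omega$, we get $u=0$. Now \eqref{e1} gives $v=0$, and hence $U=0$.
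\end{proof}

\subsection{Decay of solutions}
By Lemma~\ref{lem:eigen}, Proposition~\ref{prop:abs} applies to \eqref{reduced}, with $K_0$ and $-D$ in place of $K$ and $B$. We denote by $S$ the corresponding unitary group on $X$.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $U$ be any solution of \eqref{reduced}. By Proposition~\ref{prop:abs}--ii),
\[
\frac d{dt}\|U\|_X^2=-\frac2{\rho_0}\int_{\Gamma_1}\delta|z|^2 .
\]
So $\|U\|_X$ is nonincreasing and, since $\delta/\mu$ is bounded, $DU\in L^2(0,\infty;X)$.

We first show that $U(t)\rightharpoonup0$ as $t\to\infty$. It suffices to prove that $\Psi=0$ whenever $t_j\to\infty$ and $U(t_j)\rightharpoonup\Psi$. Integrating \eqref{ode} we obtain, for each $s\ge0$,
\[
U(t_j+s)=S(s)U(t_j)-\int_0^sS(s-\tau)DU(t_j+\tau)\,d\tau\ \rightharpoonup\ S(s)\Psi .
\]
The left-hand side is uniformly bounded, and $DU(t_j+\cdot)\to0$ in $L^2(0,\infty;X)$. Hence $DS(s)\Psi=0$ for all $s\ge0$. Since $K_0$ is compact, skew-adjoint and injective, $\Psi$ is the orthogonal sum of its components $\Psi_k$ in the eigenspaces $\ker(K_0-k)$, $k\neq0$, and $S(s)\Psi=\sum_ke^{s/k}\Psi_k$ uniformly in $s$. Consequently
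\[
D\Psi_k=\lim_{T\to\infty}\frac1T\int_0^Te^{-s/k}DS(s)\Psi\,ds=0 .
\]
By Lemma~\ref{lem:eigen} every $\Psi_k$ vanishes, so $\Psi=0$.

If $U(0)$ lies in the range of $K_0$, then $U'$ is also a solution by Proposition~\ref{prop:abs}--iii). Both $U$ and $U'$ tend weakly to zero, so $U=K_0(U'+DU)\to0$ in norm, by compactness. The range of $K_0$ is dense, because $K_0^*=-K_0$ is injective. As the norms of solutions are nonincreasing, every solution of \eqref{reduced} tends to zero in $X$. This is the first assertion of the theorem. The second follows from $\frac d{dt}\fint_\Omega u=\fint_\Omega u_t\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball}
J.~M. Ball, \emph{Strongly continuous semigroups, weak solutions, and the variation of constants formula}, Proc. Amer. Math. Soc. \textbf{63} (1977), 370--373.

\bibitem{Beale}
J.~T. Beale, \emph{Spectral properties of an acoustic boundary condition}, Indiana Univ. Math. J. \textbf{25} (1976), 895--917.

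\bibitem{BR}
J.~T. Beale and S.~I. Rosencrans, \emph{Acoustic boundary conditions}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1276--1278.

\bibitem{Ben}
C.~D. Benchimol, \emph{A note on weak stabilizability of contraction semigroups}, SIAM J. Control Optim. \textbf{16} (1978), 373--379.

\bibitem{CM}
P.~R. Chernoff and J.~E. Marsden, \emph{Properties of infinite dimensional Hamiltonian systems}, Lecture Notes in Math., vol.~425, Springer, 1974.

\bibitem{FMV}
C.~L. Frota, L.~A. Medeiros and A.~Vicente, \emph{Wave equation in domains with non-locally reacting boundary}, Differential Integral Equations \textbf{24} (2011), 1001--1020.

\bibitem{Hipp}
D.~Hipp, \emph{A unified error analysis for spatial discretizations of wave-type equations with applications to dynamic boundary conditions}, Ph.D. thesis, Karlsruher Institut f\"ur Technologie, 2017.

\bibitem{HK}
D.~Hipp and B.~Kov\'acs, \emph{Finite element error analysis of wave equations with dynamic boundary conditions: $L^2$ estimates}, IMA J. Numer. Anal. \textbf{41} (2021); arXiv:1901.01792.

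\bibitem{JLZ}
Z.~Jiao, X.~Li and Q.~Zhao, \emph{Controllability and mixing for acoustic wave motions}, arXiv:2508.16896 (2025).

\bibitem{Leoni}
G.~Leoni, \emph{A first course in Sobolev spaces}, 2nd ed., Grad. Stud. Math., vol.~181, Amer. Math. Soc., 2017.

\bibitem{MV}
D.~Mugnolo and E.~Vitillaro, \emph{The wave equation with acoustic boundary conditions on non-locally reacting surfaces}, Mem. Amer. Math. Soc. \textbf{303} (2024); arXiv:2105.09219. Our references follow the arXiv version.

\bibitem{RS}
M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics I: Functional analysis}, revised ed., Academic Press, 1980.

\bibitem{Showalter}
R.~E. Showalter, \emph{Hilbert space methods for partial differential equations}, Pitman, 1977.

\bibitem{Vit}
E.~Vitillaro, \emph{Three evolution problems modelling the interaction between acoustic waves and non-locally reacting surfaces}, J. Evol. Equ. \textbf{24} (2024); arXiv:2307.07775.

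\end{thebibliography}

\end{document}
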